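\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{mathptmx}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\Pc{{\mathcal P}}
\def\Qc{{\mathcal Q}}
\def\eb{{\mathbf e}}
\def\one{{\mathbf 1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\begin{document}

\title[Unconditional reflexive polytopes and $\gamma$-positivity]
{Unconditional reflexive polytopes need not be $\gamma$-positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ohsugi and Tsuchiya proved that the enriched chain polytope of a finite poset has a $\gamma$-positive $h^*$-polynomial.
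They later conjectured that this holds for all locally anti-blocking reflexive polytopes, or equivalently for the unconditional polytopes of all perfect graphs.
In the present paper, we disprove the conjecture.
Our perfect graphs have stability number three, which is the smallest possible value.
The proof expresses the value of the $h^*$-polynomial at $-1$ as an integral with respect to the Euler characteristic, and evaluates an average of such integrals by means of random forests.
In the positive direction, we extend the theorem on enriched chain polytopes by showing that $\gamma$-positivity is preserved when graphs are substituted for the elements of a poset.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Pc \subset \RR^n$ be an $n$-dimensional polytope with vertices in $\ZZ^n$.
Its {\em $h^*$-polynomial} is defined by
\[
\sum_{m \ge 0} |m\Pc \cap \ZZ^n| \, t^m = \frac{h^*(\Pc,t)}{(1-t)^{n+1}}.
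\]
One calls $\Pc$ {\em reflexive} if the origin is an interior point and the polar polytope also has its vertices in $\ZZ^n$.
In this case $h^*(\Pc,t)$ is palindromic of degree $n$ (\cite{Hibi}), so that it has a unique expansion
\[
h^*(\Pc,t) = \sum_{0 \le j \le n/2} \gamma_j \, t^j (1+t)^{n-2j}.
\]
Its {\em $\gamma$-polynomial} is $\sum_j \gamma_j t^j$, and it is {\em $\gamma$-positive} if no $\gamma_j$ is negative.

Let $G$ be a graph on $[n]=\{1,\dots,n\}$.
A set of pairwise nonadjacent vertices is {\em stable}, and the {\em stability number} $\alpha(G)$ is the largest size of a stable set.
Put
\[
\Qc_G^\pm = \operatorname{conv} \Bigl\{ \sum_{j \in S} \pm \eb_j : S \mbox{ is a stable set of } G \Bigr\}.
\]
This polytope is {\em unconditional}, that is, symmetric in every coordinate hyperplane.
Kohl, Olsen and Sanyal \cite{KOS} showed that the unconditional reflexive polytopes are exactly the polytopes $\Qc_G^\pm$ with $G$ perfect.
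More generally, the {\em locally anti-blocking} reflexive polytopes are those which agree in each orthant with some such $\Qc_G^\pm$.
All of them have regular unimodular triangulations and unimodal $h^*$-polynomials (\cite{KOS}).

If $G$ is the comparability graph of a poset $P$, then $\Qc_G^\pm$ is the {\em enriched chain polytope} of $P$.
Using the enriched $P$-partitions of Stembridge \cite{Stembridge} and Petersen \cite{Petersen}, Ohsugi and Tsuchiya \cite{OTchain} proved that its $h^*$-polynomial is $\gamma$-positive.
They then proposed the following generalization, and showed that it is equivalent to its special case for the polytopes $\Qc_G^\pm$ with $G$ perfect.

\begin{Conjecture}[{\cite[Section 3]{OTlab}}]
\label{conj}
Every locally anti-blocking reflexive polytope has a $\gamma$-positive $h^*$-polynomial.
\end{Conjecture}

The conjecture holds for $\Qc_G^\pm$ when $G$ is the complement of a bipartite graph (\cite{OTbip}), that is, for all perfect graphs with $\alpha(G) \le 2$.
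Recently, Liu and Tang \cite{LT} deduced from Choi's proof of Gal's conjecture \cite{Gal} that $\gamma$-positivity holds for every reflexive polytope with a flag unimodular triangulation.
On the other hand, Ferroni \cite{Ferroni} disproved a companion conjecture from \cite{OTlab} on symmetric edge polytopes, but his examples are not locally anti-blocking.
Our main result settles Conjecture~\ref{conj}.

\begin{Theorem}
\label{main}
There exists a perfect graph $G$ with $\alpha(G)=3$ and with an even number $n$ of vertices such that $h^*(\Qc_G^\pm,t)$ has $\gamma_{n/2}<0$.
In particular, Conjecture~\ref{conj} is false.
\end{Theorem}

By \cite{OTbip}, the number $3$ cannot be lowered.
Moreover, the failure is not confined to one coefficient.

\begin{Corollary}
\label{many}
For every $k$ and all sufficiently large $n$, there exists a perfect graph $G$ on $[n]$ with $\alpha(G)=3$ such that the $\gamma$-polynomial of $h^*(\Qc_G^\pm,t)$ has at least $k$ negative coefficients.
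\end{Corollary}

Our graphs arise from complements of line graphs of bipartite graphs.
In Section~\ref{sec:formula}, we write their top $\gamma$-coefficient as an Euler integral of a product of local weights.
In Section~\ref{sec:gadget}, we show that a suitable average of these weights is a supercritical percolation model, in which cycles are forbidden and flows carry a complex phase.
In Section~\ref{sec:forest}, we prove that the resulting random forest has a unique giant tree.
In Section~\ref{sec:proof}, we join two such forests with different phases and obtain a negative average.
The argument is probabilistic, and it yields neither an explicit graph nor a bound on $n$.

Finally, we turn to a positive result.
Given a poset $P=[n]$ and graphs $G_1,\dots,G_n$, let $P[G_1,\dots,G_n]$ be obtained from their disjoint union by adding all edges between $G_j$ and $G_l$ whenever $j <_P l$.
It is perfect if each $G_j$ is perfect (\cite{Lovasz}).
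In Section~\ref{sec:subst}, we prove the following.

\begin{Theorem}
\label{subst}
Let $P=[n]$ be a poset, and let $G_1,\dots,G_n$ be perfect graphs such that each $h^*(\Qc_{G_j}^\pm,t)$ is $\gamma$-positive.
Then $h^*(\Qc_G^\pm,t)$ is $\gamma$-positive for $G=P[G_1,\dots,G_n]$.
\end{Theorem}

\noindent
When each $G_j$ is a single vertex, this is the $\gamma$-positivity theorem of \cite{OTchain}.
It also covers polytopes without flag triangulations (Remark~\ref{nonflag}).

\section{The value of the $h^*$-polynomial at $-1$}
\label{sec:formula}

First, we recall Euler integration; see, e.g., \cite{Viro}.
On linear combinations of indicator functions of polytopes, there is a unique linear functional $\int \cdot \, d\chi$ which takes the value $1$ on every nonempty closed polytope.
It takes the value $(-1)^d$ on a relatively open polytope of dimension $d$, and the value $0$ on a half-open segment.
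It satisfies Fubini's theorem for linear projections.
We write $\one[\,\cdot\,]$ for the indicator of a condition, and $i=\sqrt{-1}$.

Let $B=(V,E)$ be a nonempty bipartite multigraph with parts $V_+$ and $V_-$ and with all degrees at most $3$.
A vertex $v \in V_\pm$ has {\em sign} $s(v)=\pm$.
Suppose that each edge is declared either {\em thin} or {\em thick}.
The graph $G_B$ has one vertex for each thin edge and two vertices for each thick edge.
Two of its vertices are adjacent if they come from the same edge or from disjoint edges.
Thus $G_B$ is obtained from the complement of the line graph of $B$ by replicating vertices, and hence it is perfect (\cite{Lovasz}).
Since pairwise intersecting edges of $B$ have a common endpoint, we have $\alpha(G_B) \le 3$.
Let $n$ be the number of vertices of $G_B$, and set
\[
\xi(B) = (i/2)^n \, h^*(\Qc_{G_B}^\pm,-1).
\]
Then $\xi(B)=0$ if $n$ is odd, and $\xi(B)=2^{-n}\gamma_{n/2}$ if $n$ is even.

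For $F \subset E$, we regard $g \in (-1,1)^F$ as a flow from $V_+$ to $V_-$, and write $y_v$ for its net outflow at $v$.
Define
\[
I(F) = \int_{(-1,1)^F} \ \prod_{v \in V} \one[\, y_v \in \deg_F(v) + 2\ZZ \,] \ e^{s(v) i\pi y_v/4} \ d\chi(g).
\]
For a vector $q$, let $|q|$ denote the sum of its coordinates.
For $q \in [0,1)^V$ and $e=uv \in E$, put $\sigma_e(q)=1$ if $q_u+q_v \ge 1$, and $\sigma_e(q)=-1$ otherwise.
On the algebra $\CC[\sigma_e : e \in E]/(\sigma_e^2-1)$, with basis $\sigma_F=\prod_{e \in F}\sigma_e$, we define the linear functional
\[
\Phi(H) = 2^{1-|V|} \int_{q \in [0,1)^V, \ |q| \in \ZZ} (-1)^{|q|} H(\sigma(q)) \, d\chi(q).
\]

\begin{Lemma}
\label{flow}
One has $i^{|F|}\Phi(\sigma_F)=I(F)$ for every $F \subset E$.
\end{Lemma}

\begin{proof}
Let $M$ be the set of all $f \in [0,1]^E$ whose sum over the edges at each vertex is an integer.
Define a linear functional $\Psi$ by
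\[
\Psi(\sigma_F) = \int_M (-1)^{|f|} \prod_{e \in F} \bigl(-\one[0<f_e<1]\bigr) \prod_{e \notin F} \one[f_e=0] \ d\chi(f).
\]
The substitution $g_e=2f_e-1$ for $e\in F$ gives $i^{|F|}\Psi(\sigma_F)=I(F)$, since $-ie^{i\pi f_e}=e^{i\pi g_e/2}$.
We have to show that $\Phi=\Psi$.

Split the edges of a cycle $C$ of $B$ alternately into $C_1$ and $C_2$, and put
\[
H_C=\prod_{e \in C_1}(1+\sigma_e)\prod_{e \in C_2}(1-\sigma_e).
\]
The term of top degree in $H_C$ is $\pm\sigma_C$.
Hence, modulo the ideal generated by all $H_C$, the algebra is spanned by those $\sigma_F$ for which $F$ is a forest.
It is therefore enough to prove the following two claims.

\medskip
\noindent
{\bf Claim 1.} (Both functionals vanish on this ideal.)
The sum of $q_u+q_v$ over $uv \in C_1$ equals the sum over $uv \in C_2$.
Thus $H_C(\sigma(q))=0$ for all $q$, which settles $\Phi$.

The ideal is spanned by the products $H_C\sigma_F$ with $F \cap C=\emptyset$.
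In the integral for $\Psi$, a factor $\one[f_e=0]$ may be replaced by $-\one[f_e=1]$.
Hence $\Psi(H_C\sigma_F)$ is, up to sign, the integral of $(-1)^{|f|}$ over a subset of $M$ on which the conditions along $C$ are $f_e \in (0,1]$ for $e \in C_1$ and $f_e \in [0,1)$ for $e \in C_2$.
Adding a constant on $C_1$ and subtracting it on $C_2$ preserves $|f|$ and all vertex sums.
Each line in this direction meets the subset in a half-open segment or not at all.
Thus the integral is $0$.

\medskip
\noindent
{\bf Claim 2.} (The functionals agree on forests.)
Clearly $\Psi(1)=1$.
If $F$ is a nonempty forest, then $\Psi(\sigma_F)=0$, because the sum at a leaf is not an integer.
It remains to show that $\Phi(\prod_{e \in F}(1+\sigma_e)/2)=2^{-|F|}$ for every forest $F$.

For $S \subset V$, let $\tau(F-S)$ be the matching number of $F$ with the vertices in $S$ deleted.
By linear programming duality, the polytope
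\[
\{ q \in [0,1]^V : q_v=1 \ (v \in S), \ q_u+q_v \ge 1 \ (uv \in F)\}
\]
meets the hyperplane $|q|=j$ exactly when $|S|+\tau(F-S) \le j \le |V|$.
By inclusion--exclusion,
\[
\Phi\Bigl(\prod_{e \in F}\frac{1+\sigma_e}{2}\Bigr)
= 2^{1-|V|}\sum_{S \subset V}(-1)^{|S|} \sum_{j=|S|+\tau(F-S)}^{|V|} (-1)^j
= 2^{-|V|}\sum_{S \subset V}(-1)^{\tau(F-S)}.
\]
Let $v$ be a leaf of $F$ with neighbor $u$.
The terms with $v \notin S$ cancel in pairs, since adding $u$ to $S$ lowers $\tau(F-S)$ by one.
The terms with $v \in S$ give half of the corresponding expression for $F \setminus \{uv\}$.
The claim follows by induction.
\end{proof}

Define $a_j$ by $\sec z=\sum_j a_j z^j/j!$, so that $(a_0,\dots,a_4)=(1,0,1,0,5)$.
Let $\langle\,\cdot\,\rangle$ be the linear functional on $\CC[Z_v : v \in V]$ sending $\prod_v Z_v^{j_v}$ to $\prod_v a_{j_v}$.
For $e=uv$, put
\[
(A_e,A_e')=
\begin{cases}
(Z_u+Z_v, \ 1) & \mbox{if $e$ is thin},\\
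\bigl(\frac12(Z_u+Z_v)^2-1, \ Z_u+Z_v\bigr) & \mbox{if $e$ is thick}.
\end{cases}
\]

\begin{Proposition}
\label{formula}
With this notation,
\[
\xi(B)=\sum_{F \subset E} I(F) \Bigl\langle \prod_{e \notin F}A_e \prod_{e \in F}A_e' \Bigr\rangle .
\]
\end{Proposition}

\begin{proof}
For a perfect graph $G$, the polytope $\Qc_G^\pm$ is given by the inequalities $\sum_{j \in K}|x_j| \le 1$, where $K$ runs over the cliques of $G$ (\cite{Chvatal}).
Given $x \in \ZZ^n$, let $w_e$ be the sum of the absolute values of the coordinates belonging to $e$.
Then $x \in m\Qc_{G_B}^\pm$ if and only if every matching of $B$ has $w$-weight at most $m$.
By duality for bipartite matchings, this means that the polytope
\[
\{ p \in \RR_{\ge 0}^V : |p|=m, \ p_u+p_v \ge w_e \mbox{ for all } e=uv \in E\}
\]
is nonempty.
We sum the Euler characteristics of these polytopes over all $x$.
For an integer $k \ge 0$, the coordinates belonging to $e$ can be chosen with $w_e \le k$ in $b_e(2k+1)$ ways, where $b_e(z)=z$ if $e$ is thin and $b_e(z)=(z^2+1)/2$ if $e$ is thick.
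Hence
\[
|m\Qc_{G_B}^\pm \cap \ZZ^n| = \int_{p \ge 0, \ |p|=m} \ \prod_{e=uv} b_e(2\lfloor p_u+p_v \rfloor+1) \, d\chi(p).
\]
Write $p=k+q$ with $k \in \ZZ_{\ge 0}^V$ and $q \in [0,1)^V$.
(This step is suggested by the cellular resolutions in \cite{BPS,HHL}.)
With $X_v=2k_v+1$, the Ehrhart series becomes
\[
\sum_{k \in \ZZ_{\ge 0}^V} t^{|k|} \int_{q \in [0,1)^V, \ |q| \in \ZZ} t^{|q|} \prod_{e=uv} b_e(X_u+X_v+\sigma_e(q)) \, d\chi(q).
\]
Since $\sum_{l \ge 0} t^l e^{(2l+1)z}=e^z/(1-te^{2z})$, the rational function $\sum_{l \ge 0}(2l+1)^jt^l$ takes the value $i^{-j}a_j/2$ at $t=-1$.
Thus, at $t=-1$, the sum over $k$ amounts to substituting $X_v=Z_v/i$ and applying $2^{-|V|}\langle\,\cdot\,\rangle$.
After this substitution, multiplying the factor of $e$ by $i$ (if $e$ is thin) or by $i^2$ (if $e$ is thick) turns it into $A_e+i\sigma_eA_e'$.
Therefore
\[
i^n \, \frac{h^*(\Qc_{G_B}^\pm,-1)}{2^{n+1}} = \frac12 \Bigl\langle \Phi\Bigl(\prod_{e \in E}(A_e+i\sigma_eA_e')\Bigr) \Bigr\rangle ,
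\]
and Lemma~\ref{flow} completes the proof.
\end{proof}

\section{Gadgets and junctions}
\label{sec:gadget}

In this section, we cut the formula of Proposition~\ref{formula} into local factors and study their averages.

A {\em state} is an element of $\Omega=\{+,-\} \sqcup (-1,1)$, and the states in $(-1,1)$ are called {\em flows}.
Integration over $\Omega$ means summation over the two signs together with Euler integration over the flows.
Put $\bar x=x$ for a sign and $\bar x=-x$ for a flow.
A {\em gadget} with set of {\em legs} $L$ is a function $\Omega^L \to \CC$ which is Euler integrable on each component of $\Omega^L$.
We multiply gadgets with disjoint sets of legs.
We {\em glue} two legs by giving them the states $x$ and $\bar x$ and integrating over $x \in \Omega$.

For $x \in \Omega^L$, let $y(x)$ be the sum of the flows in $x$.
We call $x$ {\em balanced} if $y(x)$ is an integer congruent modulo $2$ to the number of flows in $x$.
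Note that a single flow is never balanced, and two flows are balanced only when they cancel.
For $s=\pm$ and $d=1,2,3$, define
\[
F_d^s(x_1,\dots,x_d)=\one[\,\#\{j : x_j=s\} \mbox{ is even}\,] \ \one[\,x \mbox{ is balanced}\,] \ e^{s i\pi y(x)/4}.
\]
Then $F_1^s(x)=\one[x=-s]$, and $F_2:=F_2^\pm=\one[x_2=\bar x_1]$ is the identity for gluing.
Let $R^s$ be obtained by gluing two copies of $F_3^s$ along one leg, with the legs $1,2$ on the first copy and $3,4$ on the second.
Set $T^s=R^s+D^s$, where
\[
D^s=4 \cdot \one[x_1=x_2=x_3=x_4=s]+\sum_{j \in \{1,2\}, \ l \in \{3,4\}} D^s_{jl}
\]
and $D^s_{jl}$ is the indicator that $x_j$ and $x_l$ are flows with sum $0$ and that the other two states equal $s$.

A {\em piece} is a gadget obtained from copies of the $F_d^\pm$ and $T^\pm$ by multiplying and gluing.
A gadget is {\em admissible} if it is a linear combination of pieces with nonnegative coefficients.

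\begin{Lemma}
\label{closed}
Every piece without legs is equal to $\xi(B)$ for some $B$.
\end{Lemma}

\begin{proof}
Expand the formula in Proposition~\ref{formula}.
A thin edge in $F$ carries a flow, which each endpoint records as an outflow.
To a thin edge $uv \notin F$ we give the sign of the endpoint whose variable is selected from $Z_u+Z_v$.
Then a vertex of sign $s$ and degree $d$ with only thin edges contributes $F_d^s$.

Next, let $u$ and $u'$ be vertices of sign $s$, each with two thin outer edges, and let $v$ be a vertex of degree two joined to both.
Either both edges at $v$ carry a flow or neither does.
Apply $\langle\,\cdot\,\rangle$ to the variable $Z_v$.
If the edges at $v$ are thin, then they give $1$ in the first case and $1+Z_uZ_{u'}$ in the second, and the three vertices contribute $R^s$.
Suppose that both are thick.
Since $A_{uv}=\frac12(Z_u^2-1)+Z_uZ_v+\frac12(Z_v^2-1)$, they now give
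\[
1+Z_uZ_{u'} \qquad \mbox{and} \qquad 1+Z_uZ_{u'}+\tfrac14(Z_u^2-1)(Z_{u'}^2-1),
\]
respectively.
The new term in the first case requires each of $u$ and $u'$ to have one outer state $s$ and one outer flow, and so it contributes $\sum D_{jl}^s$.
Since $(a_{j+2}-a_j)/2$ equals $0,0,2$ for $j=0,1,2$, the new term in the second case contributes the first term of $D^s$.
Hence the three vertices contribute $T^s$.

Thus a piece without legs is of the form $\xi(B)$ if glued legs always belong to vertices of opposite signs.
We can arrange this by inserting copies of $F_2$, whose sign is arbitrary.
\end{proof}

We now forget the signs.
Let $\Omega_0=\{*\} \sqcup (-1,1)$, with $\bar *=*$, and define gluing for functions on $\Omega_0^L$ as before.
The {\em reduction} $H^\circ$ of a gadget $H$ is the function on $\Omega_0^L$ whose value at a point with $k$ stars is $2^{-k/2}$ times the sum of $H$ over all ways of replacing the stars by signs.
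A gadget is {\em blind} if its value does not change when any one sign is reversed.
If $H(s,s')$ does not depend on the sign $s'$, then $\sum_s H(s,s)=\frac12\sum_{s,s'}H(s,s')$.
Hence reduction commutes with gluing whenever one of the two legs belongs to a blind factor.

For $\psi \in \RR$, the {\em junction} of phase $\psi$ on a set $b$ of legs is the function
\[
J_b^\psi(x)=\one[\,x \mbox{ is balanced}\,] \, e^{i\psi y(x)}, \qquad x \in \Omega_0^b .
\]
For a partition $\pi$ of a set of legs, put $J_\pi^\psi=\prod_{b \in \pi}J_b^\psi$.

\begin{Lemma}
\label{junction}
Gluing two junctions of phase $\psi$ along one pair of legs gives the junction of phase $\psi$ on the remaining legs.
Gluing two legs of the same junction gives $0$.
\end{Lemma}

\begin{proof}
Identify $\Omega_0$ with $\RR/2\ZZ$ by $* \mapsto 0$ and $x \mapsto x+1$.
Then the bar is negation, and balanced means that the sum is $0$.
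In the first case, exactly one state of the glued leg balances the first junction.
The second junction is then balanced if and only if the remaining legs together are balanced, and the phases of the glued legs cancel.
In the second case, the integrand is constant, and $\int_{\Omega_0} d\chi=1-1=0$.
\end{proof}

Thus a network of junctions of the same phase vanishes if it has a cycle.
Otherwise it is a product of junctions, one for each tree.

\begin{Proposition}
\label{super}
There exist $\psi \in (0,\pi/4)$ and a probability distribution $\mu$ on the partitions of $[12]$ with the following properties{\rm :}
\begin{itemize}
\item[(a)] the partition into singletons has positive probability, and
\[
\EE_\mu \sum_{b \in \pi}|b|(|b|-2)>0;
\]
\item[(b)] there are blind admissible gadgets $W_+$ and $W_-$ such that $W_\pm^\circ=\sum_\pi \mu(\pi)J_\pi^{\pm\psi}$.
\end{itemize}
\end{Proposition}

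\begin{proof}
Let $0 \le \delta \le \varepsilon \le 1/4$, and write $1+i\delta=\rho e^{i\psi}$.
We omit $\psi$ from the notation for junctions.

\medskip
\noindent
{\bf Step 1.} (A blind gadget with three legs.)
Consider the admissible gadget
\[
(1+\delta)F_3^+ +(1-\delta)F_3^- +\sum_{j=1}^3 \bigl((\varepsilon+\delta)\one[x_j=+]+(\varepsilon-\delta)\one[x_j=-]\bigr)F_2(x_{j'},x_{j''}),
\]
where $\{j,j',j''\}=[3]$.
It vanishes at unbalanced points.
At a balanced point, it equals $\sqrt2\,\rho e^{i\psi y}$ if there are three flows, and $1+\varepsilon$ if there are two.
Its values at points without flows lie in $[0,1+7\varepsilon]$, and we raise them all to $1+7\varepsilon$ by adding multiples of products of the $F_1^\pm$.
Dividing by $2^{3/2}(1+7\varepsilon)$, we obtain a blind admissible gadget $C$ with
\[
C^\circ=gJ_{123}+(w-g)(J_{12|3}+J_{13|2}+J_{23|1})+(1-3w+2g)J_{1|2|3},
\]
where $w=(1+\varepsilon)/(2+14\varepsilon)$ and $g=\rho/(2+14\varepsilon)$.
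The five coefficients form a probability distribution, and they are all positive if $\varepsilon>0$.
For $\varepsilon=\delta=0$, we have $C^\circ=\frac12(J_{123}+J_{1|2|3})$.

\medskip
\noindent
{\bf Step 2.} (A gadget with six legs.)
Glue a copy of $C$ to each leg of a central copy of $C$.
Call the result $Y_0$, and call the three pairs of remaining legs $(a_1,a_2)$, $(b_1,b_2)$ and $(c_1,c_2)$.
By Lemma~\ref{junction}, $Y_0^\circ=\sum_\pi\mu_0(\pi)J_\pi$, where $\mu_0$ is the law of the partition induced on the six legs by independent random partitions at the four copies.

Put $\lambda=\frac1{64}(1+7\varepsilon)^{-4}$.
For each $s$, the expansion of $Y_0$ into pieces contains, with coefficient $\lambda(1-\delta^2)^2$, the piece which has $F_3^s$ at the central copy and the $a$-copy, and $F_3^{-s}$ at the other two.
The two copies of $F_3^s$ form an $R^s$.
Replacing it by $T^s$ adds to this piece the gadget $X^s$, obtained from $D^s$ by gluing a copy of $F_3^{-s}$ to each of the legs $3$ and $4$.
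Since $(1+\delta)/2 \le (1-\delta^2)^2$, the gadget
\[
Y=Y_0+\lambda X, \qquad \mbox{where} \quad X=\tfrac{1-\delta}{2}X^+ +\tfrac{1+\delta}{2}X^- ,
\]
is admissible.

We compute $X^\circ$.
Let $\pi_0=a_1|a_2|b_1b_2|c_1c_2$, and let $\pi_1,\dots,\pi_4$ be obtained from $\pi_0$ by merging one singleton with one pair.
Let $K_r$ be $J_{\pi_r}$ times the indicator that all three legs of the merged block carry flows.
Note that $F_3^{-s}(s,x,x')=F_2(x,x')$, that $F_2^\circ$ is a junction, and that $\one[x=s]^\circ=2^{-1/2}\one[x=*]$.
Hence the first term of $D^s$ contributes $2J_{\pi_0}$ to $X^\circ$.
Denoting states by the names of their legs, the term $D^s_{13}$ gives
\[
\one[a_1 \mbox{ is a flow}] \ F_3^{-s}(a_1,b_1,b_2) \ \one[a_2=s] \ F_2(c_1,c_2).
\]
Reduce this and average over $s$ with the weights $(1-s\delta)/2$.
At a balanced point, the second factor becomes $2^{-1/2}$ if there are two flows, and $2^{-1/2}\rho e^{i\psi y}$ if there are three.
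So this term contributes $\frac12(J_{\pi_r}-J_{\pi_0}+(\rho-1)K_r)$, where $\pi_r=a_1b_1b_2|a_2|c_1c_2$.
The other three terms are symmetric to it, and thus
\[
X^\circ=\frac12\sum_{r=1}^4 J_{\pi_r}+\frac{\rho-1}{2}\sum_{r=1}^4K_r .
\]

On the merged block, $K_r$ equals $J_{123}-J_{12|3}-J_{13|2}-J_{23|1}+2J_{1|2|3}$.
If $\varepsilon>0$, then each partition obtained from $\pi_r$ by refining this block has positive $\mu_0$-probability.
For example, connect $a_1$ through the center to the $b$-copy, pair $c_1$ with $c_2$, and choose the partition at the $b$-copy freely.
This also holds at $\delta=0$, where $\rho=1$.
Hence, for fixed $\varepsilon>0$ and all sufficiently small $\delta$, the resulting expansion of $Y^\circ$ in the $J_\pi$ has nonnegative coefficients.

\medskip
\noindent
{\bf Step 3.} (A blind gadget with twelve legs.)
Glue a copy of $C$ to each leg of $Y$.
The result is blind and admissible.
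After scaling, it is a gadget $W_+$ with $W_+^\circ=\sum_\pi\mu(\pi)J_\pi$ and $\sum_\pi\mu(\pi)=1$, where the coefficients depend continuously on $(\varepsilon,\delta)$.

Let $N(\pi)=\sum_{b \in \pi}|b|(|b|-1)$ be the number of ordered pairs of legs in a common block, and suppose that $\varepsilon=\delta=0$.
The mean of $N$ under $\mu_0$ is $6(\frac12+4\cdot\frac18)=6$.
Moreover, $\lambda X^\circ$ has total mass $1/32$, and $N(\pi_r)=8$ for $1 \le r \le 4$.
So the mean of $N$ for the normalized $Y^\circ$ is $6+2/33$.
The two outer legs of a new copy of $C$ are connected with probability $1/2$.
Each connected pair of legs of $Y$ gives four pairs of outer legs, each connected with probability $1/4$.
Hence $\EE_\mu N=6+(6+2/33)$, that is,
\[
\EE_\mu\sum_{b \in \pi}|b|(|b|-2)=\EE_\mu N-12=\frac{2}{33}>0.
\]
Now choose a small $\varepsilon>0$ and then a small $\delta>0$.
Then $\mu$ is a probability distribution, this inequality persists, and $\psi>0$.
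The partition into singletons occurs whenever it occurs at the six new copies of $C$.
Finally, exchanging $+$ and $-$ throughout the construction gives $W_-$.
\end{proof}

\section{The giant tree of a random forest}
\label{sec:forest}

Let $\mu$ be as in Proposition~\ref{super}, and put $\ell=12$.
For an even integer $K$, we define a random multigraph $\Gamma(N,K)$ as follows.
Take $N$ {\em cells}, each consisting of $\ell$ half-edges, and partition them independently according to $\mu$.
Each block is a vertex.
Add $K$ further vertices, called {\em terminals}, with one half-edge each.
Then choose a uniformly random perfect matching of all the half-edges.
With positive probability, the result is a forest.
In that case, let $\theta_1 \ge \theta_2 \ge \cdots$ be the proportions of the terminals lying in its trees.

Fix $\kappa$ with $0<\kappa<\EE_\mu\sum_b|b|(|b|-2)$, and even integers $K=K_N$ with $K_N/N \to \kappa$.
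This is the supercritical range of Molloy and Reed \cite{MR}.
For forests in the complete graph, the giant tree was found by {\L}uczak and Pittel \cite{LP}.
We need the following analogue.

\begin{Proposition}
\label{giant}
Condition $\Gamma(N,K_N)$ on being a forest, and let $N \to \infty$.
\begin{itemize}
\item[(a)] One has $\theta_2 \to 0$ in probability.
\item[(b)] If the law of $\theta_1$ converges to $\nu$ along a subsequence, then $\nu([0,\eta])=0$ for some $\eta>0$.
\end{itemize}
\end{Proposition}

\begin{proof}
(a) Fix $\eta>0$.
Call an edge of a forest {\em central} if it splits its tree into two parts with at least $\eta N$ terminals each.
We first show that, given that $\Gamma(N,K-2)$ is a forest, it has $O(\sqrt N)$ central edges in expectation.

Condition on the partitions and on the vertex sets of the trees.
Only $O(1)$ trees have at least $2\eta N$ terminals.
Consider one of them, with $m=O(N)$ vertices of degrees $d_v$.
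By Cayley's formula, it is uniformly distributed among $(m-2)!\prod_v d_v$ matchings.
A set $S$ of $j$ vertices can be one side of an edge only if $\sum_{v \in S}(d_v-2)=-1$, and then this happens for $(j-1)!(m-j-1)!\prod_v d_v$ matchings.
Let $p_j$ be the probability that a uniformly random $j$-set satisfies this equation.
Then the expected number of central edges in the tree is at most
\[
\sum_{\eta N \le j \le m-\eta N}\frac{m(m-1)}{j(m-j)} \, p_j .
\]
The tree has at least $2\eta N$ leaves, and hence at least $(2\eta N-2)/\ell$ vertices of degree at least $3$.
Pair these vertices with distinct leaves.
By Chebyshev's inequality, the random $j$-set separates a number of pairs linear in $N$ with probability $1-O(1/N)$, uniformly in the above range of $j$.
Given which pairs are separated, and given the rest of the set, the choices within these pairs are independent and fair, and each of them affects the sum.
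The Littlewood--Offord inequality of Erd\H{o}s \cite{Erdos} gives $p_j=O(N^{-1/2})$.
This proves the bound $O(\sqrt N)$.

Let $Z(K)$ be the expected number of matchings for which $\Gamma(N,K)$ is a forest.
Matching the last terminal with another terminal shows that $Z(K) \ge (K-1)Z(K-2)$.
Consider the forests in which the last two terminals lie in different trees, each with at least $\eta N+1$ terminals.
Deleting these two terminals and joining their partners maps them injectively to forests with $K-2$ terminals and a marked oriented central edge.
Hence their conditional probability is at most $O(\sqrt N)Z(K-2)/Z(K)=O(N^{-1/2})$.
Since the terminals are exchangeable and $\eta$ is arbitrary, (a) follows.

\medskip
(b) We use a finite version of the counting argument of Burton and Keane \cite{BK}.
Call a vertex {\em $R$-branching} if three otherwise disjoint paths of length $R$ start from it.
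A forest with $M$ vertices has at most $M/R$ such vertices.
Indeed, delete all leaves, and do this $R-1$ times.
The number of leaves never increases, so at most $M/R$ leaves are present at the end.
Each $R$-branching vertex still has degree at least $3$, and a forest has no more such vertices than leaves.

Fix $R$.
Let $w=w(R)$ be an upper bound for the number of edges on paths of length at most $R$ starting in a given cell.
Put $r=w+1$ and $\Gamma=\Gamma(N+r,K+2w-\ell r)$.
We explore $\Gamma$ up to distance $R$ from its first cell, revealing one edge at a time together with the partition of each cell that we meet.
We then reveal edges at unused terminals in the same way until exactly $w$ edges are known, and further cells until exactly $r$ cells are known.

With probability $1-O(1/N)$, no step leads to a cell revealed earlier, and then the revealed graph is a forest.
As $N \to \infty$, the exploration beyond each half-edge of the first cell converges to an independent branching process, up to generation $R$, with mean offspring
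\[
\frac{\EE_\mu\sum_b|b|(|b|-1)}{\ell+\kappa}>1.
\]
Moreover, a block of size at least $3$ has positive probability.
Thus there is $p>0$, independent of $R$, with the following property.
For large $N$, with probability at least $p$, the revealed graph is a forest with an $R$-branching vertex in the first cell.
Call such an outcome {\em good}.

Let $\Gamma^*$ be the unrevealed part of $\Gamma$, in which each unmatched half-edge of a terminal or of a revealed cell is regarded as a separate terminal.
Whatever the outcome of the exploration, $\Gamma^*$ is distributed as $\Gamma(N,K)$.
Let $z_N$ be the probability that it is a forest.
Choose $0<\eta<\eta'$ such that $\eta$ is not an atom of $\nu$ and $(\ell r)^2\eta \le 1/2$.
Let $\mathcal A$ be the event that $\Gamma$ is a forest with $\theta_1(\Gamma) \le \eta'$, and let $\mathcal B$ be the event that the first cell has an $R$-branching vertex.
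All limits below are taken along the given subsequence.

On $\mathcal A$, the graph $\Gamma^*$ is a forest with $\theta_1(\Gamma^*) \le \eta'+O(1/N)$.
Hence
\[
\PP(\mathcal A) \le z_N\bigl(\nu([0,\eta'])+o(1)\bigr).
\]
Conversely, suppose that the outcome is good and that $\Gamma^*$ is a forest with $\theta_1(\Gamma^*) \le \eta$.
At most $\ell r$ terminals of $\Gamma^*$ come from revealed cells.
By exchangeability, they lie in distinct trees with probability at least $1-(\ell r)^2\eta \ge 1/2$.
In that case $\Gamma$ is a forest, and $\theta_1(\Gamma) \le \eta+\ell r\,\theta_2(\Gamma^*)+O(1/N)$.
By (a), it follows that
\[
\PP(\mathcal A \cap \mathcal B) \ge z_N\bigl(\tfrac p2 \, \nu([0,\eta])-o(1)\bigr).
\]
Finally, the symmetry among the cells and the bound $M/R$ give $\PP(\mathcal A \cap \mathcal B) \le \frac{\ell+\kappa+1}{R}\PP(\mathcal A)$ for large $N$.
Combining the three inequalities and letting $\eta'$ decrease to $\eta$, we obtain
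\[
\frac p2 \, \nu([0,\eta]) \le \frac{\ell+\kappa+1}{R} \, \nu([0,\eta]).
\]
If $R$ was chosen larger than $2(\ell+\kappa+1)/p$, then $\nu([0,\eta])=0$, as desired.
\end{proof}

\section{Negative $\gamma$-coefficients}
\label{sec:proof}

Now, we prove Theorem~\ref{main} and Corollary~\ref{many}.

\begin{proof}[Proof of Theorem~\ref{main}]
We construct an admissible gadget without legs whose value is negative.
We use two more blind admissible gadgets.
The {\em cap} $2^{-1/2}(F_1^+ +F_1^-)$ reduces to the junction with one leg.
The {\em link}
\[
\tfrac12\bigl(F_2(x,x')+\one[x=+,\,x'=-]+\one[x=-,\,x'=+]\bigr)
\]
reduces to the function which is $1$ at $(*,*)$, is $1/2$ at two flows with sum $0$, and is $0$ elsewhere.

Fix $k \ge 0$, and take $k$ links.
Form two sets of legs, one for each sign $s$.
The set for $s$ consists of the legs of $N$ copies of $W_s$, one leg of each link, and the legs of $K_N-k$ caps.
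Glue the legs within each set according to a uniformly random perfect matching, independently for the two sets.
Let $\Xi_{N,k}$ be the expected value of the result.
It is an admissible gadget without legs.

All the factors are blind, so we may replace them by their reductions.
Expanding each $W_s^\circ$ by Proposition~\ref{super}, we obtain two independent copies of $\Gamma(N,K_N)$, whose terminals are the ends of the links and the caps.
By Lemma~\ref{junction}, a term vanishes unless both copies are forests.
Conditioned on this event, let $\Pi_+$ and $\Pi_-$ be the partitions of the $k$ links induced by the trees of the two forests.
With $z_N>0$ as in Section~\ref{sec:forest}, we have
\[
\Xi_{N,k}=z_N^2 \ \EE \sum_{F \subset [k]} 2^{-|F|}\int_{(-1,1)^F} J_{\Pi_+}^{\psi}(x) \, J_{\Pi_-}^{-\psi}(\bar x) \, d\chi(x),
\]
where $x_j=*$ for $j \notin F$.

Pass to a subsequence, independent of $k$, along which the law of $\theta_1$ converges to some $\nu$.
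By Proposition~\ref{giant}(a) and exchangeability, each $\Pi_s$ converges in law to the following partition.
Choose $\theta_s$ according to $\nu$, put each element of $[k]$ independently into a common block with probability $\theta_s$, and leave the other elements as singletons.
For such partitions, the integral vanishes unless $F$ lies in both common blocks.
In that case, with $m=|F|$ and $\Delta=2\psi$, it equals
\[
\int_{(-1,1)^m}\one[\,x \mbox{ is balanced}\,] \, e^{i\Delta y(x)} \, d\chi(x)=(-1)^{m-1}\frac{\sin((m-1)\Delta)}{\sin\Delta}.
\]
Indeed, for $m \ge 1$ the balanced points form one open polytope of dimension $m-1$ for each $y=-(m-2),-(m-4),\dots,m-2$, and for $m=0$ both sides are $1$.
Put $\beta=\theta_+\theta_-/2$ and $\zeta=1-\beta e^{-i\Delta}$.
Then $\Xi_{N,k}/z_N^2$ converges to
\[
c_k=\EE\sum_{m=0}^k\binom km \beta^m(-1)^{m-1}\frac{\sin((m-1)\Delta)}{\sin\Delta}
=\frac{\EE \operatorname{Im}(e^{i\Delta}\zeta^k)}{\sin\Delta}.
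\]

We claim that some $c_k$ is negative.
For small $|u|$, we have
\[
\sum_{k \ge 0}c_ku^k=\frac{1}{2i\sin\Delta} \ \EE\left(\frac{e^{i\Delta}}{1-u\zeta}-\frac{e^{-i\Delta}}{1-u\bar\zeta}\right),
\]
where $\bar\zeta$ is the complex conjugate of $\zeta$.
By Proposition~\ref{giant}(b), $\beta$ is bounded away from $0$.
Since $0<\Delta<\pi/2$, it follows that $\zeta$ stays in a compact set disjoint from $\RR$.
Hence the right-hand side is analytic in a neighborhood of $[0,\infty)$, and it tends to $0$ as $u \to +\infty$.
Suppose that all $c_k$ are nonnegative.
By Pringsheim's theorem, a power series with nonnegative coefficients and finite radius of convergence is singular at that radius.
So our series converges for all $u \ge 0$, and its sum is at least $c_0=1$.
This is a contradiction.

Thus $\Xi_{N,k}<0$ for some $k$ and $N$.
By Lemma~\ref{closed}, there exists $B$ with $\xi(B)<0$.
Then $G=G_B$ is perfect, its number $n$ of vertices is even, and $\gamma_{n/2}<0$.
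We have $\alpha(G) \le 3$, and equality holds by \cite{OTbip}.
\end{proof}

For a perfect graph $G$ on $[n]$, let $\|x\|_G$ be the maximum of $\sum_{j \in K}|x_j|$ over the cliques $K$ of $G$.
Since $\Qc_G^\pm$ is the unit ball of this norm, we have
\begin{equation}
\label{series}
S_G(t):=\sum_{x \in \ZZ^n}t^{\|x\|_G}=\frac{h^*(\Qc_G^\pm,t)}{(1-t)^n}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{many}]
The join of two perfect graphs is perfect, and its stability number is the larger of the two.
Its norm is the sum of the two norms.
By (\ref{series}), its $\gamma$-polynomial is the product of the two $\gamma$-polynomials.
For the graph $G$ of Theorem~\ref{main}, the $\gamma$-polynomial has constant term $1$ and a negative leading coefficient, and hence it has a positive root.
For the join of $2k$ copies of $G$, this root has multiplicity at least $2k$.
By Descartes' rule of signs, at least $k$ coefficients are then negative.
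Joining further single vertices does not change the $\gamma$-polynomial.
\end{proof}

\section{Substitution into a poset}
\label{sec:subst}

In this section, we prove Theorem~\ref{subst}.
Order $\ZZ$ by $0 \prec -1 \prec 1 \prec -2 \prec 2 \prec \cdots$.
Let $Q=[d]$ be a poset, not necessarily naturally labeled.
A {\em left enriched $Q$-partition} is a map $f:Q \to \ZZ$ such that, whenever $a <_Q b$, one has $f(a) \preceq f(b)$, where $f(a)=f(b) \ge 0$ is allowed only if $a<b$, and $f(a)=f(b)<0$ only if $a>b$.
For a linear extension $\pi$ of $Q$, set $\pi_0=0$, and let ${\rm pk}^{(\ell)}(\pi)$ be the number of $1 \le j<d$ with $\pi_{j-1}<\pi_j>\pi_{j+1}$.

\begin{Lemma}[{\cite[Section 4]{Petersen}}]
\label{petersen}
Summing over the left enriched $Q$-partitions $f$ and the linear extensions $\pi$ of $Q$, one has
\[
S_Q(t):=\sum_f t^{\max|f|}=\sum_\pi\frac{(4t)^{{\rm pk}^{(\ell)}(\pi)}(1+t)^{d-2{\rm pk}^{(\ell)}(\pi)}}{(1-t)^d}.
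\]
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{subst}]
Let $M_P$ be the multilinear operation on power series which sends $(t^{m_1},\dots,t^{m_n})$ to $t^m$, where $m$ is the largest sum of the $m_j$ along a chain of $P$.
From the description of the cliques of $G$, we have $S_G=M_P(S_{G_1},\dots,S_{G_n})$.
Let $G_j$ have $d_j$ vertices.
The statistic ${\rm pk}^{(\ell)}$ takes every value from $0$ to $\lfloor d_j/2 \rfloor$ on permutations of $[d_j]$.
Hence, by (\ref{series}), the hypothesis and Lemma~\ref{petersen}, $S_{G_j}$ is a nonnegative combination of series $S_{C_j}$, where $C_j$ runs over labeled chains with $d_j$ elements.
By multilinearity and Lemma~\ref{petersen}, it is enough to show that $M_P(S_{C_1},\dots,S_{C_n})=S_Q$ for some poset $Q$ with $\sum_j d_j$ elements.

Let $Q$ be obtained from $P$ by replacing each $j$ with $C_j$.
Shift the labels so that those of $C_j$ are smaller than those of $C_l$ whenever $j <_P l$.
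Given $f:Q \to \ZZ$, let $h_l$ be the maximum of $|f|$ on the chains $C_j$ with $j <_P l$, and let $h_l=0$ if $l$ is minimal.
The conditions between $C_l$ and the chains below it say precisely that $f \succeq h_l$ on $C_l$.
Subtracting $h_l$ from absolute values is an order isomorphism from $\{z : z \succeq h_l\}$ onto $(\ZZ,\prec)$, and it preserves the sets of negative and of nonnegative values.
Thus the left enriched $Q$-partitions $f$ correspond bijectively to the tuples $(f_1,\dots,f_n)$ of left enriched $C_j$-partitions.
Moreover, $\max|f|$ is the largest sum of the numbers $\max|f_j|$ along a chain of $P$, as desired.
\end{proof}

\begin{Remark}
\label{nonflag}
Let $G_1$ be the complement of the cycle of length $6$, which satisfies the hypothesis of Theorem~\ref{subst} by \cite{OTbip}.
Its six stable sets of size two span a face of $\Qc_{G_1}^\pm$.
They form a circuit with three points on each side, so this face has no flag lattice triangulation.
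Fixing a vertex of $\Qc_{G_j}^\pm$ for each other element $j$ of a maximal antichain containing $1$, we see that it is also a face of $\Qc_G^\pm$, up to translation, for every $G=P[G_1,\dots,G_n]$.
Hence none of these polytopes has a flag unimodular triangulation.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BPS}
D.~Bayer, S.~Popescu and B.~Sturmfels,
Syzygies of unimodular Lawrence ideals,
{\em J. Reine Angew. Math.} {\bf 534} (2001), 169--186.

\bibitem{BK}
R.~M.~Burton and M.~Keane,
Density and uniqueness in percolation,
{\em Comm. Math. Phys.} {\bf 121} (1989), 501--505.

\bibitem{Chvatal}
V.~Chv\'atal,
On certain polytopes associated with graphs,
{\em J. Combin. Theory Ser. B} {\bf 18} (1975), 138--154.

\bibitem{Erdos}
P.~Erd\H{o}s,
On a lemma of Littlewood and Offord,
{\em Bull. Amer. Math. Soc.} {\bf 51} (1945), 898--902.

\bibitem{Ferroni}
L.~Ferroni,
Symmetric edge polytopes are not gamma-positive,
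{\tt arXiv:2607.02424}.

\bibitem{Gal}
\'S.~R.~Gal,
Real root conjecture fails for five- and higher-dimensional spheres,
{\em Discrete Comput. Geom.} {\bf 34} (2005), 269--284.

\bibitem{HHL}
A.~Hanlon, J.~Hicks and O.~Lazarev,
Resolutions of toric subvarieties by line bundles and applications,
{\em Forum Math. Pi} {\bf 12} (2024), e24.

\bibitem{Hibi}
T.~Hibi,
Dual polytopes of rational convex polytopes,
{\em Combinatorica} {\bf 12} (1992), 237--240.

\bibitem{KOS}
F.~Kohl, M.~Olsen and R.~Sanyal,
Unconditional reflexive polytopes,
{\em Discrete Comput. Geom.} {\bf 64} (2020), 427--452.

\bibitem{LT}
F.~Liu and J.~Tang,
Gal's conjecture for the $h^*$-polynomials of Gorenstein polytopes,
{\tt arXiv:2612.28518}.

\bibitem{Lovasz}
L.~Lov\'asz,
Normal hypergraphs and the perfect graph conjecture,
{\em Discrete Math.} {\bf 2} (1972), 253--267.

\bibitem{LP}
T.~{\L}uczak and B.~Pittel,
Components of random forests,
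{\em Combin. Probab. Comput.} {\bf 1} (1992), 35--52.

\bibitem{MR}
M.~Molloy and B.~Reed,
A critical point for random graphs with a given degree sequence,
{\em Random Structures Algorithms} {\bf 6} (1995), 161--179.

\bibitem{OTchain}
H.~Ohsugi and A.~Tsuchiya,
Enriched chain polytopes,
{\em Israel J. Math.} {\bf 237} (2020), 485--500.

\bibitem{OTbip}
H.~Ohsugi and A.~Tsuchiya,
Reflexive polytopes arising from bipartite graphs with $\gamma$-positivity associated to interior polynomials,
{\em Selecta Math. (N.S.)} {\bf 26} (2020), Paper No.~59.

\bibitem{OTlab}
H.~Ohsugi and A.~Tsuchiya,
The $h^*$-polynomials of locally anti-blocking lattice polytopes and their $\gamma$-positivity,
{\em Discrete Comput. Geom.} {\bf 66} (2021), 701--722; cited from {\tt arXiv:1906.04719}.

\bibitem{Petersen}
T.~K.~Petersen,
Enriched $P$-partitions and peak algebras,
{\em Adv. Math.} {\bf 209} (2007), 561--610.

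\bibitem{Stembridge}
J.~R.~Stembridge,
Enriched $P$-partitions,
{\em Trans. Amer. Math. Soc.} {\bf 349} (1997), 763--788.

\bibitem{Viro}
O.~Ya.~Viro,
Some integral calculus based on Euler characteristic,
in ``Topology and Geometry -- Rohlin Seminar,''
Lecture Notes in Math. {\bf 1346}, Springer, 1988, 127--138.

\end{thebibliography}
\end{document}
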